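# Friction-driven Fermi acceleration and the exact range of its suppression in a dissipative breathing oval billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle colliding inelastically with the moving boundary $R_b=(1+\eta\cos t)(1+\epsilon\cos2\theta)$ is considered, with tangential and normal restitution coefficients $\beta$ and $\gamma$. Simulations have suggested that such collisions always suppress Fermi acceleration. We prove that the dissipative four-dimensional mapping has an unbounded orbit if and only if $\gamma=1$ and $\epsilon\ge1/5$. In that case, however strong the tangential damping, an open set of infinite phase volume is accelerated. The speed grows with the collision number as $n^{1/6}$ for $\epsilon>1/5$ and as $n^{1/8}$ for $\epsilon=1/5$. For $\gamma$ slightly below one, the same orbits saturate at a speed proportional to $(1-\gamma)^{-1/6}$ or $(1-\gamma)^{-1/8}$. All prefactors are explicit.

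*Keywords:* Billiard, Fermi acceleration, Inelastic collisions.

## 1. Introduction

In a driven mechanical system, dissipation is expected to balance the work done by the drive at some finite energy. Billiards with moving walls are a simple setting in which to test this expectation, since energy is gained and lost only at collisions.

Unbounded growth of the energy is known as Fermi acceleration [1]. For elastic collisions with a smooth periodic wall, invariant curves prevent it in one dimension [2] and in the breathing circle [3]. Chaotic tables can have accelerating orbits [4]. For chaotic tables that breathe without changing shape, a diffusion theory predicts a mean speed of order $n^{1/6}$ after $n$ collisions [5].

Leonel [6] proposed that inelastic collisions suffice to stop the acceleration. Simulations supported this for elliptical, oval and stadium-like tables [7–9]. Oliveira and Leonel [10] studied the breathing oval with damping of the normal velocity, the tangential velocity, or both. They found a boundary crisis, observed bounded energy for several values $\gamma<1$, and concluded that inelastic collisions are sufficient for suppression. The analytical theory reviewed in [11] assumes that successive impacts are uncorrelated. In the opposite direction, Pinto [12] recently reported unlimited growth for an inelastic spinning disk in a circle whose wall both breathes and slides along itself. Power-law acceleration is also known in nonholonomic systems [13]. We know of no earlier proof of acceleration for a point particle with inelastic collisions in a smooth, periodically moving planar table.

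In this paper we settle the suppression question for the mapping of [10], with no statistical assumption and no restriction to small amplitude. We prove suppression for every $\gamma<1$, which includes the parameters simulated there. For purely tangential damping we show that suppression holds exactly when the oval has everywhere positive curvature. Otherwise friction itself produces the acceleration. The boundary crisis is not treated here.

We use the scaling transformation of Berry and Klein [14] and Kruskal's method of almost invariant loops [15]. The attraction of period-two orbits under contracting reflection laws is known for static tables [16,17]. The new step is to compute how friction changes the action of the loops.

Section 2 introduces the model. The results are stated in Sec. 2.1 and proved in Secs. 2.2 and 2.3. Section 3 concludes.

## 2. The model and the mapping

The wall moves radially according to
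$$R_b(\theta,t)=\lambda(t)(1+\epsilon\cos2\theta),\qquad \lambda(t)=1+\eta\cos t,\qquad 0<\epsilon,\eta<1 .$$
The particle is free between collisions. At a collision, the tangential and normal components of its velocity relative to the wall are multiplied by $\beta\in[0,1]$ and by $-\gamma$, where $\gamma\in(0,1]$. This defines the mapping of [10] on the variables $(\theta_n,\alpha_n,V_n,t_n)$: polar angle, outgoing angle with the tangent, speed and time.

An *orbit* is a sequence of iterates of this mapping. It ends if the next collision does not exist or is tangential. Collision times may accumulate; any sliding motion after such an accumulation is not part of the mapping.

Write the position as $\lambda\mathbf q$, with $\mathbf q=(x,y)$, and set $d\tau=dt/\lambda^2$. A dot denotes $d/d\tau$. Then
$$\mathbf w:=\dot{\mathbf q}=\lambda(\mathbf V-\lambda_t\mathbf q),\qquad \ddot{\mathbf q}=-k(\tau)\mathbf q,\qquad k=\lambda^3\lambda_{tt}. \tag{1}$$
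The point $\mathbf q$ moves in the fixed oval $Q$ bounded by $R=1+\epsilon\cos2\theta$. Since the wall velocity is $\lambda_t\mathbf q$, the collision law becomes
$$w_T^+=\beta w_T^-,\qquad w_N^+=-\gamma w_N^- . \tag{2}$$
The function $k$ is analytic and nonconstant, with period $P=2\pi(1-\eta^2)^{-3/2}$. Brackets denote averages over $\tau$. In particular,
$$\langle k\rangle=\frac1P\int_0^{2\pi}\lambda\lambda_{tt}\,dt=-\frac{\pi\eta^2}{P}<0 .$$

Put $H=\frac12|\mathbf w|^2+\frac12k|\mathbf q|^2$, and let $H_n$ be its value just after collision $n$. In flight, $\dot H=\frac12\dot k|\mathbf q|^2$, so $|\dot H|\le C_0$ for a constant $C_0$. Collision $n$ lowers $H$ by
$$L_n=\tfrac12(1-\beta^2)(w_T^-)^2+\tfrac12(1-\gamma^2)(w_N^-)^2 . \tag{3}$$
At high energy we use $\rho=(2H)^{-1/2}$, so that $\lambda V=\rho^{-1}+O(1)$. A flight then lasts $O(\rho)$ and changes both $H$ and $\mathbf w$ by $O(\rho)$.

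Along the boundary of $Q$,
$$\frac{dx}{d\theta}=-(1-\epsilon+6\epsilon\cos^2\theta)\sin\theta,\qquad \frac{dy}{d\theta}=(1+\epsilon-6\epsilon\sin^2\theta)\cos\theta . \tag{4}$$
Thus $Q=\{|y|\le f(x)\}$, with vertical tangents only at the tips $\theta=0,\pi$. The curvature has the sign of $R(1+5\epsilon\cos2\theta)+2R_\theta^2$. It is always positive at the tips, and it is positive everywhere exactly when $\epsilon<1/5$.

For $\epsilon\ge1/5$, let $x_*\ge0$ be the point where $f$ is largest, and write
$$b=f(x_*),\qquad \ell=2b,\qquad \kappa=-f''(x_*),\qquad a(x)=-f'(x).$$
Equation (4) gives two cases.

**Case I, $\epsilon>1/5$.** Here
$$x_*=\frac{2(1+\epsilon)}3\sqrt{\frac{5\epsilon-1}{6\epsilon}},\qquad b=\frac{2(1+\epsilon)}3\sqrt{\frac{1+\epsilon}{6\epsilon}},$$
$$\kappa\ell=\frac{(1+\epsilon)(5\epsilon-1)}{6\epsilon^2}=\frac32-\frac{(2\epsilon-1)^2}{6\epsilon^2}\in\left(0,\tfrac32\right]. \tag{5}$$

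**Case II, $\epsilon=1/5$.** Here $x_*=0$, $b=4/5$, $\kappa=0$, and $a(x)=\mu x^3+O(x^5)$ with $\mu=375/128$.

### 2.1. Analytical results

**Theorem 1.** *Let $(\beta,\gamma)\ne(1,1)$. The mapping has an orbit with $\sup_nV_n=\infty$ if and only if $\gamma=1$ and $\epsilon\ge1/5$.*

For $\beta<1$, put $\Lambda=(1+\beta)/(1-\beta)$ and define
$$
\begin{aligned}
&\text{Case I:}&& m=6, && c=\frac{\ell^3(3-\kappa\ell)\,x_*^2}{18\Lambda\kappa}\,\langle\dot k^2\rangle,\\
&\text{Case II:}&& m=8, && c=\frac{4\Lambda b^5}{\mu}\,\langle k\rangle^2\left(\langle k^2\rangle-\langle k\rangle^2\right).
\end{aligned}\tag{6}
$$
In both cases $c>0$.

**Theorem 2.** *Let $\epsilon\ge1/5$ and $0\le\beta<1$. There are a nonempty open set $\mathcal O$ and a speed $V_*$ such that the following holds whenever $(\theta_0,\alpha_0)\in\mathcal O$ and $V_0>V_*$, for every $t_0$.*

*(a) If $\gamma=1$, the orbit is infinite, $t_n\to\infty$, and*
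$$\lim_{n\to\infty}\frac{\lambda(t_n)V_n}{(mcn)^{1/m}}=1 .$$

*(b) If $\gamma<1$ is close enough to $1$, the orbit is infinite, and*
$$\lim_{\gamma\to1^-}\ \limsup_{n\to\infty}\left|\lambda(t_n)V_n\left(\frac{1-\gamma}{c}\right)^{1/m}-1\right|=0 .$$

### 2.2. Suppression of the acceleration

We prove the "only if" part of Theorem 1.

**Normal damping, $\gamma<1$.** Suppose that $H_n$ is unbounded. Let $\tau_E$ be the first time at which $H$ reaches a large value $E$, and put $W=\sqrt{2E}$. Since $\dot H\le C_0$, the orbit is defined on $I=[\tau_E-1,\tau_E]$, and $E-C_0\le H\le E$ there. The interval $I$ contains finitely many collisions, separated by times $O(1/W)$, and each has $L_n\le C_0$.

By (3), $w_N^\pm=O(1)$ at these collisions. If $\beta<1$, then also $w_T^\pm=O(1)$, which is impossible for large $W$. So let $\beta=1$.

Let $z$ be the distance to the wall. Choose a neighbourhood $U$ of the tips in which the level curves of $z$ have curvature in $[\kappa_1,\kappa_2]$, with $0<\gamma^2\kappa_2<\kappa_1$. Choose a smaller neighbourhood $U'$ whose closure lies in $U$.

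Some collision in the first half of $I$ occurs in $U'$. Otherwise the tangent at each of these collisions would be bounded away from the vertical, so $|w_x|\ge c_0W$ there for some $c_0>0$. A single flight or collision changes $\mathbf w$ by only $O(1)$. Hence $w_x$ would keep its sign and remain of order $W$, and the particle would leave $Q$.

In $U$, as long as $\dot z=O(1)$, we have $A_1\le-\ddot z\le A_2$ with $A_i=\kappa_iW^2(1+o(1))$. A flight starting with $\dot z=\upsilon>0$ lasts at most $2\upsilon/A_1$ and reaches height at most $\upsilon^2/(2A_1)$. It therefore lands with $0<|\dot z|\le\upsilon\sqrt{A_2/A_1}$.

Since $\gamma\sqrt{A_2/A_1}<1$, the successive launching speeds decrease geometrically. The flights have total duration $O(W^{-2})$ and total length $O(W^{-1})$, so they stay in $U$. This gives infinitely many collisions in $I$, a contradiction.

**Tangential damping, $\beta<1$ and $\epsilon<1/5$.** The table is strictly convex and centrally symmetric. A chord normal to the wall at both ends therefore joins antipodal points. It is radial, so $R_\theta=0$ at its ends, and it is one of the two axes. The length $\ell_j$ and end curvature $\kappa_j$ of an axis satisfy
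$$\kappa_j\ell_j=\frac{2(1\pm5\epsilon)}{1\pm\epsilon}\notin\{0,2\}.$$

Elastic motion on an axis defines a map $(\tau,H)\mapsto(\tau^*,H^*)$. It preserves $\oint H\,d\tau$, so it has the intersection property. It is analytic in $(\tau,\rho)$, with
$$\tau^*=\tau+\ell_j\rho+O(\rho^3),\qquad \rho^*=\rho+O(\rho^4).$$

We use Moser's small twist theorem [18] in the following form. On a fixed annulus, let $(\tau,Y)\mapsto(\tau+s(\ell_jY+F_1),\,Y+sF_2)$, with $0<s\le1$, have the intersection property. If $F_1,F_2$ and a fixed finite number of their derivatives are below a threshold independent of $s$, the map has an invariant graph $Y(\tau)$ with $|\dot Y|\le1$.

Fix a small $\sigma>0$ and apply this with $\rho=sY$, $s=(2E)^{-1/2}$. For every large $E$, each axis has an invariant graph $H=\mathcal E(\tau)$ with
$$(1+\sigma/3)E<\mathcal E<(1+2\sigma/3)E,\qquad |\dot{\mathcal E}|\le CE .$$
We show that these curves also stop the orbits that do not lie on an axis.

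Suppose $H_0<E$, and let $n_1$ be the first index with $H_{n_1}>(1+\sigma)E$. Let $n_0$ be the least index such that $H_n\ge E$ for $n_0\le n\le n_1$. On this segment $L_n\le\sigma E+1$. By (3), each flight begins and ends within an angle $O(\sqrt\sigma)$ of the normal. By compactness, for small $\sigma$ and large $E$ each flight is close to an axis. Consecutive flights share an endpoint, so it is always the same axis. Let $\mathcal E$ be its invariant graph.

For one such flight, let $s$ now be the arclength from the end of the axis to the starting point. Let $\psi$ and $\psi_1$ be $\rho$ times the tangential velocities at departure and arrival. The function $\psi_1$ vanishes at $s=\psi=0$, where
$$|\partial\psi_1/\partial s|=|\kappa_j(2-\kappa_j\ell_j)|+O(\rho)\ne0 .$$
Consequently,
$$s^2+\psi^2\le C(\psi^2+\psi_1^2)\le C'\rho^2(L_n+L_{n+1}).$$
The flight time and the change of $H$ in flight are both $\rho$ times smooth functions of $(\tau,\rho,s,\psi)$. By mirror symmetry these functions are even in $(s,\psi)$. Both quantities therefore differ from their axial values by $O(\rho^3(L_n+L_{n+1}))$.

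Put $B_n=H_n+\frac12L_n-\mathcal E(\tau_n)$ and assume $B_n\le0$. The function $H\mapsto H^*-\mathcal E(\tau^*)$ vanishes at $H=\mathcal E(\tau_n)$ and has derivative $1+O(\rho)$. Its value at $H_n$ is thus at most $-L_n/4$. The true arrival energy is $H_{n+1}+L_{n+1}$, and $|\dot{\mathcal E}|=O(\rho^{-2})$. Hence
$$B_{n+1}\le-\tfrac14L_n-\tfrac12L_{n+1}+O\big(\rho(L_n+L_{n+1})\big)\le0 .$$
But $B_{n_0}<0$, because $H_{n_0}+L_{n_0}\le E+1$, while $B_{n_1}>0$. This contradiction shows that every orbit is bounded. ∎

### 2.3. Acceleration by friction

We prove Theorem 2, which also completes Theorem 1. In Steps 1–3, $\gamma=1$.

**Step 1. The mapping near the vertical chord $x=x_*$.** After each collision we reflect $y\mapsto-y$, so every flight starts on the lower wall. An outgoing state is described by $\tau$, $\rho$ and $\mathbf z=(x-x_*,u)$, where $u=\rho w_x$. A subscript $+$ denotes the next state.

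Rescale the time of flight by $\rho$. The implicit function theorem then shows that the mapping is analytic near $\rho=0$, $\mathbf z=0$. With $h=\tau_+-\tau$ and $a=a(x_+)$, Eqs. (1)–(3) give
$$
\begin{aligned}
h&=\rho\,[\ell+O(\rho^2+|\mathbf z|^2)],\\
x_+&=x+uh/\rho-\tfrac12kxh^2+O(\rho^3|x|+\rho^2|u|),\\
\rho w_x^-&=u-\rho kxh+O(\rho^3|x|+\rho^2|u|),\\
\rho w_y^-&=1+O(\rho^2+u^2),\\
(1+a^2)w_x^+&=(\beta-a^2)w_x^--(1+\beta)a\,w_y^-,\\
\rho_+/\rho&=1+O(\rho^3+u^2+a^2).
\end{aligned}\tag{7}
$$

In Case I this yields
$$\mathbf z_+=M\mathbf z+\rho^2(1-M)Z_0(\tau)+O(|\mathbf z|^2+\rho^3), \tag{8}$$
where
$$M=\begin{pmatrix}1&\ell\\-(1+\beta)\kappa&\ \beta-(1+\beta)\kappa\ell\end{pmatrix},\qquad Z_0=bx_*k\begin{pmatrix}-1/\kappa\\1\end{pmatrix}.$$
The determinant of $M$ is $\beta$ and its trace is $(1+\beta)(1-\kappa\ell)$. Since $0<\kappa\ell<2$, its eigenvalues lie inside the unit circle. Define $Z$ by $\mathbf z=\rho^2(Z_0+Z)$.

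In Case II put $x=\rho\xi$ and $u=\rho^3v$. Then
$$\xi_+=\xi+\rho^2\ell(v-bk\xi)+O(\rho^3),\qquad v_+=\beta(v-\ell k\xi)-(1+\beta)\mu\xi^3+O(\rho).$$
Define $M=\beta$ and
$$Z=v+\frac{\beta\ell k\xi+(1+\beta)\mu\xi^3}{1-\beta},\qquad g(\tau,\xi)=-\ell\Lambda(bk\xi+\mu\xi^3).$$
Because $\langle k\rangle<0$, the average $\langle g\rangle$ has the positive zero $\xi_*=(-b\langle k\rangle/\mu)^{1/2}$. Its derivative there is $-\nu$, where $\nu=2\ell\Lambda\mu\xi_*^2>0$.

Both cases now take the form
$$
\Phi:\quad
\begin{aligned}
\tau_+&=\tau+\ell\rho+O(\rho^3), & \rho_+&=\rho+O(\rho^4),\\
Z_+&=MZ+O(\rho), & \xi_+&=\xi+\rho^2[g(\tau,\xi)+\ell Z]+O(\rho^3).
\end{aligned}\tag{9}
$$
In Case I, here and below, everything involving $\xi$ is omitted and we set $\nu=1$. Each remainder in (9) is the indicated power of $\rho$ times an analytic function. The estimates therefore hold with all derivatives on bounded sets of $(Z,\xi)$. We use a norm in which $\|M\|<1$.

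**Step 2. Almost invariant loops.**

**Lemma 1.** *There are a polynomial $d(r)=O(r^4)$ and a family of states $K(\tau,r)=(\tau,\hat\rho,\hat Z,\hat\xi)$ such that*
$$\Phi(K(\tau,r))=K(\tau_+,r+d(r))+O(r^{12}).$$
*The components $\hat\rho,\hat Z,\hat\xi$ are polynomials in $r$ with analytic periodic coefficients, and*
$$\hat\rho=r+O(r^3),\qquad \hat Z=O(r),\qquad \hat\xi=\xi_*+r\xi_1(\tau)+O(r^2),\qquad \ell\dot\xi_1=g(\tau,\xi_*).$$

*Proof.* Consider the $\rho$, $Z$ and $\xi$ components of the defect $\Phi(K(\tau,r))-K(\tau_+,r+d)$. Suppose that, up to higher powers of $r$, they are
$$r^{j+3}e_1(\tau),\qquad r^je_2(\tau),\qquad r^{j+1}e_3(\tau),\qquad\text{with }\langle e_3\rangle=0 .$$
This holds for $j=1$ with $K=(\tau,r,0,\xi_*)$, $d=0$ and $e_3=g(\tau,\xi_*)$.

Add $r^{j+2}A(\tau)$ to $\hat\rho$, $r^jB(\tau)$ to $\hat Z$, $r^jC(\tau)$ to $\hat\xi$, and $\langle e_1\rangle r^{j+3}$ to $d$. By (9), the three leading coefficients become
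$$e_1-\langle e_1\rangle-\ell\dot A,\qquad e_2-(1-M)B,\qquad e_3-\ell\dot C .$$
Periodic $A,B,C$ can be chosen to make all three vanish.

Adding a constant $\bar C$ to $C$ preserves these cancellations. It changes the coefficient of $r^{j+2}$ in the $\xi$ defect by $\bar C\,\partial_\xi g(\tau,\xi_*)$, whose mean is $-\nu\bar C$. We choose $\bar C$ so that this coefficient has mean zero. The hypothesis then holds for $j+1$. We stop at $j=12$. ∎

**Step 3. The drift of the loops.**

**Lemma 2.** *With $m$ and $c$ as in (6), $d(r)=-c\,r^{m+1}+O(r^{m+2})$.*

*Proof.* Let $\Gamma_r$ be the loop $\tau\mapsto K(\tau,r)$, with $\tau$ taken modulo $P$. For any loop of states define the action
$$J=\oint(H\,d\tau-\mathbf w\cdot d\mathbf q).$$
The difference $J(\Gamma_r)-P/(2r^2)$ is analytic at $r=0$. By Lemma 1,
$$\Delta J:=J(\Phi\Gamma_r)-J(\Gamma_r)=-Pr^{-3}d(r)\,[1+O(r)]+O(r^9). \tag{10}$$

We compute $\Delta J$ in a second way. Parametrize $\Phi\Gamma_r$ by the collision time $\tau$. Let $X(\tau)$ be the abscissa of the collision, and put $\bar w=\frac12(w_x^-+w_x^+)$.

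The flight preserves $J$, by the Poincaré–Cartan theorem [19, §44]. If $s$ is arclength along the wall, Eqs. (2) and (3) show that the collision changes $J$ by
$$\oint\left[(1-\beta)w_T^-\,ds-\tfrac12(1-\beta^2)(w_T^-)^2d\tau\right].$$
Now $ds=\sqrt{1+a^2}\,dX$ and $\frac12(1+\beta)w_T^-=\sqrt{1+a^2}\,\bar w$. This gives the exact identity
$$\Delta J=\frac2\Lambda\oint(1+a^2)\,\bar w\,(\dot X-\bar w)\,d\tau . \tag{11}$$

To evaluate it, put $e=|d(r)|+r^{12}=O(r^4)$. The preceding and following collisions occur at times $\tau-h_-$ and $\tau+h_+$. They lie on $\Gamma_r$ and $\Phi^2\Gamma_r$, so their abscissae are $X(\tau\pm h_\pm)+O(e)$. Between consecutive states $\rho$ changes by $O(r^4)$ and the other variables in (9) by $O(r)$. Hence
$$h_\pm=\ell r+O(r^3),\qquad h_+-h_-=O(r^4).$$

On the two adjacent flights, the difference $\varphi=x-X$ solves
$$\ddot\varphi+k\varphi=G,\qquad G:=-kX-\ddot X .$$
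It vanishes at $\tau$ and is $O(e)$ at $\tau+h$, where $h=h_+$ or $h=-h_-$. Taylor's formula gives its one-sided derivatives at $\tau$:
$$\dot\varphi=-\tfrac12Gh-\tfrac16\dot Gh^2-\tfrac1{24}(\ddot G+kG)h^3+O(\|G\|r^4+e/r),$$
where $\|G\|$ is the $C^3$ norm. Taking the mean and the difference of the two values, we obtain
$$\dot X-\bar w=\tfrac16\ell^2r^2\dot G+O(\|G\|r^4+e/r), \tag{12}$$
$$w_x^--w_x^+=\ell rG+O(\|G\|r^3+e/r). \tag{13}$$

*Case I.* Here $X=x_*-r^2bx_*k/\kappa+O(r^3)$ and $G=-kx_*+O(r^2)$. By (12), up to errors $O(r^3)$,
$$\dot X-\bar w=-\frac{\ell^2}{6}\,r^2x_*\dot k,\qquad \bar w=-\left(\frac{\ell}{2\kappa}-\frac{\ell^2}{6}\right)r^2x_*\dot k .$$
Substituting in (11) gives $\Delta J=Pc\,r^4+O(r^5)$.

*Case II.* Here
$$X=r\xi_*+O(r^2),\qquad \dot X=-r^2\Lambda b\xi_*(k-\langle k\rangle)+O(r^3),\qquad G=-rk\xi_*+O(r^2).$$
The collision law gives exactly
$$w_x^--w_x^+=\frac{2\bar w}{\Lambda}+\frac{2a\,|w_N^-|}{\sqrt{1+a^2}} .$$
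Since $|w_N^-|=r^{-1}(1+O(r^2))$, Eq. (13) implies
$$\frac{2\bar w}\Lambda=\ell rG-\frac{2\mu X^3}{r}+O(r^4+e/r).$$
Insert this and (12) in (11). The term $\oint G\dot G\,d\tau$ vanishes exactly. Integrating the other term by parts gives
$$
\begin{aligned}
\Delta J&=\mu\ell^2r\oint X^2\dot X\,G\,d\tau+O(r^7+re)\\
&=\mu\ell^2\Lambda b\,\xi_*^4\,r^6\oint k(k-\langle k\rangle)\,d\tau+O(r^7+re)\\
&=Pc\,r^6+O(r^7+re).
\end{aligned}
$$

In both cases $\Delta J=Pc\,r^{m-2}+O(r^{m-1}+r|d|)$. The error $r|d|$ is negligible against $r^{-3}|d|$, so comparison with (10) proves the lemma. ∎

**Step 4. True orbits follow the loops.** Use the coordinates $(\tau,r,\omega,\zeta)$ defined by
$$\rho=\hat\rho(\tau,r),\qquad \omega=Z-\hat Z,\qquad \zeta=(1-rA(\tau))(\xi-\hat\xi).$$
Here $A$ is a periodic solution of $\ell\dot A=\partial_\xi g(\tau,\xi_*)+\nu$. The factor $1-rA$ replaces $\partial_\xi g$ by its mean in the equation for $\zeta$.

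We now allow normal damping $\delta=1-\gamma$ with $0\le\delta<2cr^m$. By (2) and (3), it multiplies $\rho_+$ by $1+\delta+O(\delta r^2)$ and changes $Z_+$ and $\xi_+$ by $O(\delta)$. Equation (9) and the two lemmas give
$$
\begin{aligned}
r_+/r&=1+\delta-cr^m+O\big(r^{m+1}+r^3|\omega|+r^3|\zeta|\big),\\
\omega_+&=M\omega+O\big(r|\omega|+r|\zeta|+r^m\big),\\
\zeta_+&=(1-\nu r^2)\zeta+O\big(r^2|\omega|+r^2\zeta^2+r^3|\zeta|+r^m\big).
\end{aligned}
$$
Put $D=\max(|\zeta|,r^{-1/2}|\omega|)$. For small constants $D_0$ and $r_0$, these equations imply
$$D_+\le(1-\tfrac12\nu r^2)D+Cr^{m-1/2}\qquad\text{when }D\le D_0,\ r<r_0 . \tag{14}$$

For $0\le\delta<\frac12cr_0^m$, consider the open set
$$\mathcal U_\delta=\{0<r<r_0,\quad \delta<2cr^m,\quad D<r^{m-11/4}\}.$$
On this set,
$$r_+/r=1+\delta-cr^m+O(r^{m+1/4}). \tag{15}$$
For small $r_0$, the set is forward invariant. Indeed, (14) gives $D_+<(1-\frac14\nu r^2)r^{m-11/4}<r_+^{m-11/4}$. By (15), $r$ moves in relative steps $O(r^m)$, and near either end of its allowed interval it moves inward. When $\delta=0$ it simply decreases and stays positive.

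For $\delta=0$, Eq. (15) gives $r_+^{-m}-r^{-m}=mc+O(r^{1/4})$. Hence $r_n\to0$ and $r_n^{-m}\sim mcn$. The flight times $\ell r_n(1+o(1))$ have a divergent sum, and $\lambda(t_n)V_n=r_n^{-1}+O(1)$. This proves (a) for orbits in $\mathcal U_0$.

For $\delta>0$, put $r_\delta=(\delta/c)^{1/m}$. By (15), $r$ moves towards $r_\delta$ whenever $|r/r_\delta-1|\ge Cr_\delta^{1/4}$, by steps bounded below for fixed $\delta$. Therefore, in $\mathcal U_\delta$,
$$\limsup_{n\to\infty}|r_n/r_\delta-1|=O(r_\delta^{1/4}).$$
If an orbit enters $\mathcal U_0$ when $\gamma=1$, then by continuity the orbit with the same initial condition enters $\mathcal U_\delta$ for all small $\delta$. So (b) holds for every such initial condition.

**Step 5. The basin.** It remains to show that, for $\gamma=1$, all fast states with position and direction in a fixed open set enter $\mathcal U_0$.

It suffices to reach $D\le D_0$ with $r$ small. Then (14) brings the orbit into $\mathcal U_0$ in $O(r^{-2}\log(1/r))$ steps. During these steps $r$ changes only by a factor $1+o(1)$, because $r_+/r=1+O(r^3)$.

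*Case I.* Let $|\mathbf z_0|$ and $\rho_0$ be smaller than a fixed small constant. Induction with (7) and (8) gives, for some $\chi<1$ and all $n\le1/\rho_0$,
$$|\mathbf z_n|\le\chi^n|\mathbf z_0|+C\rho_0^2,\qquad \tfrac12\le\rho_n/\rho_0\le2 .$$
After $O(\log(1/\rho_0))$ steps, $Z$ is bounded. After as many more, (9) gives $Z=O(\rho)$. Then $D=O(r^{1/2})\le D_0$.

*Case II.* Put $Y=u/x^3$ and start in the open set
$$0<x<\bar x,\qquad |Y+\Lambda\mu|<\tfrac12\Lambda\mu ,$$
with $x\ge K_0\rho$. Here $\bar x$ is a small constant and $K_0$ a large one. As long as $x\ge K_0\rho$, Eq. (7) gives
$$
\begin{aligned}
x_+&=x+x^3\big[\ell Y+O(\bar x^2+K_0^{-2})\big],\\
Y_++\Lambda\mu&=\beta(Y+\Lambda\mu)+O(\bar x^2+K_0^{-2}),\\
\rho_+/\rho&=1+O(x^6+\rho^3).
\end{aligned}
$$
The bound on $Y$ persists, and $x^{-2}$ increases by at least a fixed amount per step. Within $O(\rho_0^{-2})$ steps the orbit therefore reaches $\xi\in[K_0/2,K_0]$ with $v$ bounded. Meanwhile $\rho$ changes by less than a factor of two, since $\sum x_n^6=O(\bar x^4)$ and $\sum\rho_n^3=O(\rho_0)$.

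From then on (9) applies, and $Z=O(\rho)$ after $O(\log(1/\rho))$ steps. Put $\tilde\xi=\xi-\rho B(\tau,\xi)$, where $\ell\,\partial_\tau B=g-\langle g\rangle$. Then
$$\tilde\xi_+=\tilde\xi-\rho^2\ell\Lambda\mu\,\tilde\xi(\tilde\xi^2-\xi_*^2)+O(\rho^3).$$
In $O(\rho^{-2})$ further steps, $\xi$ enters any prescribed neighbourhood of $\xi_*$, while $\rho$ changes by a factor $1+O(\rho)$. Again $D\le D_0$.

Finally, by (1), $u=V_x/V+O(1/V)$ uniformly in time, and $x$ and $V_x/V$ depend only on $(\theta,\alpha)$. Choose an open set $\mathcal O$ whose closure corresponds to a compact subset of the $(x,u)$ region just described, and take $V_*$ large. This proves Theorems 1 and 2. ∎

**Remark.** Case I uses only a mirror-symmetric analytic wall near a vertical chord with $f'(x_*)=0$, $x_*\neq0$ and $0<\kappa\ell<2$. An ellipse with semi-axes $A>B$ that breathes about a focus has $x_*^2=A^2-B^2$ and $\kappa\ell=2B^2/A^2$. Theorem 2 therefore holds for it with $m=6$. So friction also accelerates particles in strictly convex tables arbitrarily close to a circle.

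## 3. Conclusion

We have determined when inelastic collisions suppress Fermi acceleration for the breathing oval mapping. Normal damping always does so. Tangential damping alone does so exactly for $\epsilon<1/5$. Otherwise an open set of infinite phase volume gains speed as $n^{1/6}$, or as $n^{1/8}$ at the threshold. In physical time these laws are $t^{1/5}$ and $t^{1/7}$. The growth is a steady drift along an attracting period-two motion, so its origin differs from that of the diffusive exponent $1/6$ in [5].

The values $\epsilon=0.2$, $\beta=0.25$, $\eta=0.05$ used in [10] lie exactly at the threshold. For them the suppression depends on the normal damping, and it fails when that damping is removed. The growth would be hard to detect numerically, since (6) gives $c=O(\eta^6)$ at $\epsilon=1/5$, compared with $c=O(\eta^2)$ above it.
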